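\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Units and birational complexity]{Units and the birational complexity of log Calabi--Yau $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E05, 14J32; Secondary 14E30.}

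\begin{abstract}
Moraga proved that the birational complexity $c$ of a log Calabi--Yau $3$-fold of index one and coregularity zero is $0$, $2$, or $3$, and that some crepant model of the pair contracts onto $\pp^{3-c}$ with its toric boundary. We give a short proof of both statements, using invertible functions on the complement of the boundary. One such function gives a fibration over $\pp^1$. Two independent ones give a vector field, then a torus action, and then a toric model. The bound $c\leq 3$ is also proved directly.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The complexity of a log Calabi--Yau pair $(X,B)$ is the number
\[
c(X,B):=\dim X+\dim_\qq\Cl_\qq(X)-|B|,
\]
where $|B|$ adds up the coefficients of $B$. Among pairs of index one, it vanishes exactly for the toric ones~\cite{BMSZ18}. Its minimum over all crepant birational models with effective boundary is the birational complexity $c_{\rm bir}(X,B)$ of Mauri and Moraga~\cite{MM24}. For surfaces of index one and coregularity zero this minimum is always zero, by Gross, Hacking, and Keel~\cite[Proposition 1.3]{GHK15}.

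The purpose of this article is to give a short proof of the two theorems of Moraga that describe the situation in dimension three~\cite[Theorems 1.2 and 1.3]{Mor24b}. We write $\Sigma^n$ for the toric boundary of $\pp^n$.

\begin{theorem}\label{thm:values}
The birational complexity of a log Calabi--Yau $3$-fold of index one and coregularity zero is $0$, $2$, or $3$.
\end{theorem}

\begin{theorem}\label{thm:contraction}
Suppose that $(X,B)$ is a log Calabi--Yau $3$-fold of index one, coregularity zero, and birational complexity $c$. Then there is a crepant contraction $(X',B')\to(\pp^{3-c},\Sigma^{3-c})$ from a log Calabi--Yau crepant birational model of $(X,B)$.
\end{theorem}

The proof in~\cite{Mor24b} starts from the upper bound of~\cite{MM24} and the towers of Mori fiber spaces of~\cite{Mor24a}. It then treats the possible towers case by case, by means of the two-ray game and a structure theorem for standard $\pp^1$-links. None of these results is needed here, and we do not revisit the auxiliary theorems on $\pp^1$-links. Nor do we use the theorems of~\cite{BMSZ18} and~\cite{GHK15} quoted above.

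We work instead with the rank $r(X,B)$ of the group $\mathcal{O}(X\setminus B)^*/\kk^*$. When $B$ is reduced, we have
\begin{equation}\label{eq:complexity}
c(X,B)=\dim X-r(X,B)+\dim_\qq\Cl_\qq(X\setminus B).
\end{equation}
The next two theorems control the last two terms.

\begin{theorem}\label{thm:units}
Suppose that $(X,B)$ is a log Calabi--Yau pair of dimension $n\geq1$, index one, and coregularity zero. If $r(X,B)\geq n-1$, then $(X,B)$ is crepant birational to $(\pp^n,\Sigma^n)$.
\end{theorem}

The idea is that the volume form turns $d\log f_1\wedge\dots\wedge d\log f_{n-1}$ into a global vector field. Its linear part at a zero-dimensional stratum shows that $\gm$ acts on the pair, and this action splits off a factor $(\pp^1,\Sigma^1)$ birationally.

\begin{theorem}\label{thm:class-group}
Every log Calabi--Yau $3$-fold of index one and coregularity zero has a log Calabi--Yau crepant birational model $(X',B')$ with $\Cl_\qq(X'\setminus B')=0$.
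\end{theorem}

To prove it, we blow up a zero-dimensional stratum and subtract from a semiample divisor the largest possible multiple of the exceptional divisor. This lowers the Iitaka dimension and does not change the class modulo the boundary.

The closest later work is due to Enwright, Li, and Y\'a\~nez~\cite{ELY25}. Using conic fibrations and lemmas of~\cite{MM24}, they show that rationally connected log Calabi--Yau pairs of index one and fine complexity at most one are of cluster type. This is stronger than Theorem~\ref{thm:units}, so our contribution there is only the proof. The bound $c_{\rm bir}\leq 3$, which we get from Theorem~\ref{thm:class-group}, was known from~\cite[Theorem 1.4]{MM24} combined with the Fano type models of~\cite{KX16}.

Several of the ideas have precedents. Complexity was related to logarithmic $1$-forms by Meng and Zhang~\cite{MZ17}, and to the quasi-Albanese map by Zhu~\cite{Zhu25,Zhu26}. Zhu also makes that map regular on a crepant model, and Lemma~\ref{lem:one-unit}(1) is an elementary version of this for a single function. Integrating logarithmic vector fields to a group action is classical; see~\cite{Win04} for the case of a trivial logarithmic tangent bundle. Running the MMP for a small perturbation of a Calabi--Yau boundary is a method of~\cite{KX16}, and pseudo-effective thresholds are a standard way to produce fibrations.

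\section{Preliminaries}

In this section, we fix the notation and state the general results on which the proofs rely. The ground field $\kk$ is algebraically closed of characteristic zero. Pairs are normal and projective, and the terminology for their singularities is that of~\cite{Kol13}. A \emph{contraction} is a projective morphism $g\colon X\to Z$ with $g_*\mathcal{O}_X=\mathcal{O}_Z$.

\subsection{Crepant models}

A log canonical (lc) pair $(X,B)$ is \emph{log Calabi--Yau} if $K_X+B\sim_\qq0$, and it has \emph{index one} if $K_X+B\sim0$. In the latter case $B$ is reduced, and there is a rational top form $\omega$ with $\ddiv(\omega)=-B$. It is unique up to a scalar, and we call it the \emph{volume form}. The lc places of $(X,B)$ are the divisors $E$ over $X$ with $\ord_E\omega=-1$.

\begin{definition}
Let $(X,B)$ be log Calabi--Yau of index one. If $X'$ is a normal projective variety birational to $X$ and $B':=-\ddiv_{X'}(\omega)$, then $(X',B')$ is \emph{crepant birational} to $(X,B)$. When $B'\geq0$, we call it a \emph{log Calabi--Yau crepant birational model}, or just a \emph{model}, of $(X,B)$. A model is again log Calabi--Yau of index one.
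\end{definition}

The \emph{coregularity} of a log Calabi--Yau pair is the dimension of a minimal lc center of a dlt modification. We use the following standard facts.

\begin{theorem}\label{thm:dlt}
Let $(X,B)$ be a log Calabi--Yau pair of index one.
\begin{enumerate}
\item There is a $\qq$-factorial dlt modification of $(X,B)$, and it can be chosen so that a given lc place is a divisor on it~\cite[Corollaries 1.36 and 1.38]{Kol13}.
\item Suppose that $(X,B)$ is dlt. Its lc centers are the irreducible components of the intersections of components of $B$, and the pair is snc at their generic points. Each component $S$ of $B$ is normal. With $B_S:=-\ddiv(\Res_S\omega)$, the pair $(S,B_S)$ is dlt, and its lc centers are those of $(X,B)$ properly contained in $S$~\cite[Definition 4.2, Theorems 4.16 and 4.19]{Kol13}.
\item All minimal lc centers of all dlt models of $(X,B)$ have the same dimension; see~\cite[Theorem 4.40]{Kol13} and~\cite[Proposition 11]{dFKX17}.
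\item If the coregularity is zero, then $X$ is rationally connected~\cite[Proposition 19]{KX16}. In particular, $\Cl(X)$ is finitely generated.
\end{enumerate}
\end{theorem}

We call a zero-dimensional lc center $p$ of a dlt pair $(X,B)$ a \emph{corner}. At a corner there are local parameters $z_1,\dots,z_n$ that define the $n=\dim X$ components of $B$ through $p$. By (3), in coregularity zero every boundary component of every dlt model contains a corner.

\subsection{Units and complexity}

\begin{definition}
Let $(X,B)$ be log Calabi--Yau of index one. A \emph{unit} of $(X,B)$ is a nonzero rational function whose divisor is supported on $B$. We write $\Lambda(X,B)$ for the group of units modulo $\kk^*$, and $r(X,B)$ for its rank.
\end{definition}

Formula~\eqref{eq:complexity} follows from the exact sequence
\[
0\to\Lambda(X,B)\xrightarrow{\ \ddiv\ }\zz^{|B|}\to\Cl(X)\to\Cl(X\setminus B)\to0.
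\]

Let $(X',B')$ be a model of $(X,B)$. The map $\phi\colon X\dashrightarrow X'$ \emph{extracts only lc places} if every prime divisor of $X'\setminus B'$ is the strict transform of a prime divisor of $X\setminus B$. Discarding the remaining prime divisors of $X\setminus B$ then defines a surjection
\[
\phi_*\colon\Cl(X\setminus B)\to\Cl(X'\setminus B').
\]
Such maps are closed under composition, compatibly with $\phi_*$. They include all birational contractions, the passage to a dlt modification, and the passage to the blow-up of a corner. In the last two cases, $\phi_*$ agrees with pull-back on $\rr$-Cartier divisors.

\subsection{Crepant contractions and minimal models}

A contraction $(X,B)\to(Z,B_Z)$ from a log Calabi--Yau pair is \emph{crepant} if $B_Z$ is the boundary given by the canonical bundle formula. We need this formula only over a curve, where the nefness of its moduli part reads as follows.

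\begin{theorem}[{\cite[Theorem 3.6]{FG14}}]\label{thm:cbf}
Let $(X,B)$ be a log Calabi--Yau pair and $g\colon X\to C$ a contraction onto a smooth curve. Set
\[
B_C:=\sum_{z\in C}\bigl(1-\operatorname{lct}(X,B;g^*z)\bigr)\,z.
\]
Then $\deg(K_C+B_C)\leq0$.
\end{theorem}

By its definition, $B_C$ is effective, and it has coefficient one at $z$ whenever the fiber over $z$ contains an lc center.

Finally, we recall the existence of good minimal models for $3$-folds, which combines the log MMP and log abundance.

\begin{theorem}[{\cite{KMM94,Sho96}}]\label{thm:mmp}
Let $(X,\Delta)$ be a $\qq$-factorial dlt $3$-fold, where $\Delta$ is an $\rr$-boundary and $K_X+\Delta$ is pseudo-effective. Then there are a birational contraction $X\dashrightarrow X_1$, a contraction $g_1\colon X_1\to Z_1$, and an ample $\rr$-divisor $A_1$ on $Z_1$ with the following property. On a common resolution $a\colon W\to X$, $b\colon W\to X_1$, we have
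\[
a^*(K_X+\Delta)\sim_\rr b^*g_1^*A_1+N,
\]
where $N$ is effective and $b$-exceptional.
\end{theorem}

\section{Geometry of units}

In this section, we prove Theorem~\ref{thm:units}. We begin with a single unit.

\begin{lemma}\label{lem:one-unit}
Let $(X,B)$ be a dlt log Calabi--Yau pair of index one, and let $f$ be a nonconstant unit.
\begin{enumerate}
\item Some model of $(X,B)$ has a crepant contraction onto $(\pp^1,\Sigma^1)$.
\item If $p$ is a corner, then $f\notin\mathcal{O}_{X,p}^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X'$ be the normalized graph of $f\colon X\dashrightarrow\pp^1$. The projection $X'\to X$ has fibers of dimension at most one, and it is an isomorphism away from the points where the zeros and the poles of $f$ meet. Hence the image of an exceptional divisor has codimension two and is a component of the intersection of two components of $B$. At its generic point, the pair is snc and $f=uz_1^i/z_2^j$, with $u$ invertible and $i,j>0$. There $X'$ is the normalized blow-up of the monomial ideal $(z_1^i,z_2^j)$, whose exceptional divisor is an lc place. Thus $(X',B')$ is a model.

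Let $X'\xrightarrow{g}C\to\pp^1$ be the Stein factorization of $f$. The function $f$ vanishes along some component of $B'$ and has a pole along another. These components lie over two distinct points of $C$, which therefore have coefficient one in $B_C$. Theorem~\ref{thm:cbf} forces $C\simeq\pp^1$ and $B_C$ to be the sum of these two points. This proves (1).

If $f$ were invertible at a corner $p$, then $X'\to X$ would be an isomorphism near $p$, and $g(p)$ would be a third point of $B_C$. This proves (2).
\end{proof}

At a corner $p$, every unit can be written as $f=uz_1^{m_1}\cdots z_n^{m_n}$ with $u\in\mathcal{O}_{X,p}^*$. Part (2) of the lemma says that
\begin{equation}\label{eq:exponents}
\Lambda(X,B)\to\zz^n,\qquad f\mapsto(m_1,\dots,m_n),\qquad\text{is injective.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:units}]
We must show that $\kk(X)=\kk(t_1,\dots,t_n)$, with $\omega$ a scalar multiple of $d\log t_1\wedge\dots\wedge d\log t_n$. We use induction on $n$. If $n=1$, then $B\neq0$, so the pair is $(\pp^1,\Sigma^1)$. Let $n\geq2$. A dlt modification does not change the units, so we may assume that $(X,B)$ is dlt. Fix a corner $p$, with local parameters $z_1,\dots,z_n$.

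\medskip

\textit{Step 1:} We construct a vector field on $(X,B)$.

\medskip

Choose units $f_1,\dots,f_{n-1}$ that are linearly independent in $\Lambda(X,B)$. Define a rational vector field $\xi$ by
\[
\iota_\xi\omega=d\log f_1\wedge\dots\wedge d\log f_{n-1}.
\]
On the snc locus, contraction with $\omega$ is an isomorphism $T_X(-\log B)\simeq\Omega_X^{n-1}(\log B)$. So $\xi$ is regular and tangent to $B$ there. The complement of this locus has codimension at least two and $X$ is normal. Hence $\xi$ is a derivation of $\mathcal{O}_X$ that preserves the ideal of $B$.

Let $V$ be the fiber of $\Omega^1_X(\log B)$ at $p$. It has the basis $d\log z_1,\dots,d\log z_n$, and $d\log u$ is zero in $V$ for every $u\in\mathcal{O}_{X,p}^*$. Thus the coordinates of $d\log f_i$ in $V$ are the exponents of $f_i$ at $p$. By~\eqref{eq:exponents}, these $n-1$ vectors are linearly independent. So $\xi$ does not vanish at $p$ as a section of $T_X(-\log B)$. In other words,
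\begin{equation}\label{eq:field}
\xi=\sum_{j=1}^n a_jz_j\frac{\partial}{\partial z_j},\qquad a_j\in\mathcal{O}_{X,p},\qquad a_j(p)\neq0\ \text{ for some } j.
\end{equation}

\medskip

\textit{Step 2:} We find a faithful action of $\gm$ that preserves $\omega$.

\medskip

Let $G$ be the identity component of the stabilizer of $B$ in $\operatorname{Aut}(X)$. It is an algebraic group whose Lie algebra consists of the derivations that preserve the ideal of $B$ (see~\cite{MO67}), so $\xi\in\operatorname{Lie}(G)$. Being connected, $G$ preserves each component of $B$ and fixes $p$. The kernels of its representations on $\mathcal{O}_{X,p}/\mathfrak{m}_p^k$, for $k\geq1$, form a descending chain of closed subgroups with trivial intersection. Hence one of them is trivial, and $G$ is linear.

For $\gamma\in G$, each $\gamma^*z_j/z_j$ is invertible at $p$, and its value $\chi_j(\gamma)$ at $p$ defines a character of $G$. Up to sign, $d\chi_j(\xi)=a_j(p)$. By~\eqref{eq:field}, some $\chi_j$ is nontrivial. So the connected linear group $G$ is not unipotent, and it contains a subgroup isomorphic to $\gm$~\cite[\S11]{Bor91}.

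The forms $\gamma^*\omega$ and $\omega$ have the same divisor, so they are proportional. Since $\gamma^*z_j/z_j$ is invertible, $\gamma$ acts trivially on $V$. As $\omega$ generates $\bigwedge^nV$, we get $\gamma^*\omega=\omega$.

\medskip

\textit{Step 3:} We split off the torus and apply induction.

\medskip

By Sumihiro's theorem~\cite{Sum74}, the normal variety $X$ has a nonempty $\gm$-invariant affine open subset. Its coordinate ring is $\zz$-graded, and the degrees generate $\zz$ because the action is faithful. Inverting all nonzero homogeneous elements gives $L[t,t^{-1}]$, where $L$ is the field of invariant functions and $t$ has degree one. Thus $\kk(X)=L(t)$. Since $\omega$ is invariant, we have
\[
\omega=d\log t\wedge\omega_L
\]
for a top form $\omega_L$ of $L/\kk$. The $t$-adic valuation is therefore an lc place $S$, with $\kk(S)=L$ and $\Res_S\omega=\omega_L$. Passing to a dlt modification, we may assume that $S$ is a component of $B$. It contains a corner $q$. By Theorem~\ref{thm:dlt}(2), the pair $(S,B_S)$ is log Calabi--Yau of index one and coregularity zero, with volume form $\omega_L$.

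The units $f$ with $\ord_Sf=0$ form a subgroup of $\Lambda(X,B)$ of rank at least $n-2$. They restrict to units of $(S,B_S)$, because $S\cap(B-S)\subseteq B_S$. If $f|_S$ is constant, then all exponents of $f$ at $q$ vanish, so $f$ is constant by~\eqref{eq:exponents}. Hence $r(S,B_S)\geq n-2$.

By induction, $L=\kk(t_2,\dots,t_n)$ and $\omega_L$ is a scalar multiple of $d\log t_2\wedge\dots\wedge d\log t_n$. Setting $t_1:=t$ completes the proof.
\end{proof}

\section{Values of the birational complexity}

In this section, we prove Theorem~\ref{thm:class-group} and deduce Theorem~\ref{thm:values}. The following lemma kills one divisor class.

\begin{lemma}\label{lem:kill}
Let $(X,B)$ be a log Calabi--Yau $3$-fold of index one and coregularity zero, $g\colon X\to Z$ a contraction, and $A$ an ample $\rr$-divisor on $Z$. Then there is a model $(X',B')$ such that $\phi\colon X\dashrightarrow X'$ extracts only lc places and $\phi_*[g^*A]=0$ in $\Cl_\rr(X'\setminus B')$.
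\end{lemma}

\begin{proof}
We use induction on $\dim Z$. If $Z$ is a point, there is nothing to prove, so let $\dim Z>0$. Take a $\qq$-factorial dlt modification and blow up a corner. We may thus assume that $(X,B)$ is $\qq$-factorial and dlt, and that $g$ maps some component $E$ of $B$ to a point.

Replace $A$ by an $\rr$-linearly equivalent effective divisor that does not contain the image of any lc center, and set $H:=g^*A$. Let $\tau\geq0$ be the largest real number for which $H-\tau E$ is pseudo-effective. For small $\epsilon>0$, the divisor
\[
\Delta:=B+\epsilon(H-\tau E)
\]
is a boundary and $(X,\Delta)$ is dlt, because $H$ contains no lc center and $E\leq B$. Moreover, $K_X+\Delta\sim_\rr\epsilon(H-\tau E)$. We apply Theorem~\ref{thm:mmp} and keep its notation. Put $h:=g\circ a$ and $h_1:=g_1\circ b$. After rescaling $A_1$ and $N$, we obtain
\begin{equation}\label{eq:decomposition}
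h^*A\sim_\rr h_1^*A_1+\tau a^*E+N.
\end{equation}
The birational contraction $X\dashrightarrow X_1$ gives a model $(X_1,B_1)$. No prime divisor of $X_1\setminus B_1$ occurs in $a^*E$ or in $N$, so $[g^*A]$ is sent to $[g_1^*A_1]\in\Cl_\rr(X_1\setminus B_1)$. By induction, it is enough to show that $\dim Z_1<\dim Z$.

First, $h_1$ is constant on a general fiber of $h$. Otherwise, this fiber would contain a curve $\Gamma$ that is neither contracted by $h_1$ nor contained in the support of $a^*E+N$. Then~\eqref{eq:decomposition} would give $0=h^*A\cdot\Gamma\geq h_1^*A_1\cdot\Gamma>0$. As $h$ is a contraction, we conclude that $\kk(Z_1)\subseteq\kk(Z)$.

Second, the strict transform $E_W$ of $E$ dominates $Z_1$. Otherwise, $h_1(E_W)$ lies in an effective Cartier divisor $D$. For small $\delta>0$ the divisor $A_1-\delta D$ is ample, so $h_1^*A_1-\delta E_W$ is $\rr$-linearly equivalent to an effective divisor. Pushing~\eqref{eq:decomposition} forward to $X$, we find that $H-(\tau+\delta)E$ is pseudo-effective. This contradicts the choice of $\tau$.

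Hence the valuation $\ord_E$ is trivial on $\kk(Z_1)$. It is nontrivial on $\kk(Z)$, since $g(E)$ is a point and $\dim Z>0$. So the extension $\kk(Z_1)\subseteq\kk(Z)$ is not algebraic, that is, $\dim Z_1<\dim Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class-group}]
By Theorem~\ref{thm:dlt}(4), we can choose a model $(X,B)$ for which $\dim_\rr\Cl_\rr(X\setminus B)$ is finite and as small as possible. Passing to a dlt modification, we may assume that $X$ is $\qq$-factorial, so that ample divisors span $\Cl_\rr(X\setminus B)$. If an ample divisor had nonzero class in this space, then Lemma~\ref{lem:kill} with $g={\rm id}_X$ would give a model with smaller dimension. Hence the space is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Let $(X,B)$ be the given pair. Applying~\eqref{eq:exponents} on a dlt modification, we see that $r\leq3$ for every model. By~\eqref{eq:complexity}, the complexity of every model is then a nonnegative integer. The model of Theorem~\ref{thm:class-group} has complexity at most $3$, so $c_{\rm bir}(X,B)\in\{0,1,2,3\}$.

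If $c_{\rm bir}(X,B)\leq1$, then~\eqref{eq:complexity} shows that some model has $r\geq2$. By Theorem~\ref{thm:units}, $(\pp^3,\Sigma^3)$ is then a model of $(X,B)$, and so $c_{\rm bir}(X,B)=0$.
\end{proof}

\section{Crepant contractions to projective spaces}

In this section, we read off Theorem~\ref{thm:contraction} from the results on units.

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
By~\eqref{eq:complexity}, a model of complexity $c$ has $r\geq3-c$, and so does its dlt modification. By Theorem~\ref{thm:values}, there are three cases. If $c=0$, then $(\pp^3,\Sigma^3)$ is a model by Theorem~\ref{thm:units}, and we take its identity map. If $c=2$, then the dlt modification has a nonconstant unit, and Lemma~\ref{lem:one-unit}(1) gives a crepant contraction from a model onto $(\pp^1,\Sigma^1)$. If $c=3$, we take the map to a point.
\end{proof}

\section{Examples and questions}

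All three values in Theorem~\ref{thm:values} are attained~\cite[Examples 6.1--6.3]{Mor24b}. In this section, we illustrate the constructions above and raise a question.

\begin{example}
Let $X=\{x_0x_1=Q(x_2,x_3,x_4)\}\subset\pp^4$ for a general quadratic form $Q$, and let $B=X\cap\{x_2x_3x_4=0\}$. This is an snc log Calabi--Yau pair of complexity one with two corners. In the chart $x_2=1$, the functions $x_3$ and $x_4$ are units and
\[
\omega=d\log x_0\wedge d\log x_3\wedge d\log x_4.
\]
The associated vector field is $\xi=x_0\,\partial/\partial x_0-x_1\,\partial/\partial x_1$. It generates the action $(x_0,x_1)\mapsto(sx_0,s^{-1}x_1)$, and $(x_0,x_3,x_4)$ are the coordinates of a toric model.
\end{example}

\begin{example}
The pair of birational complexity two in~\cite[Example 6.2]{Mor24b} is a smooth cubic $3$-fold with two hyperplane sections. The ratio of the two linear forms is a unit. The contraction of Lemma~\ref{lem:one-unit} is given by the pencil of cubic surfaces that they span.
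\end{example}

\begin{example}
Theorem~\ref{thm:units} fails without a corner. The product of an elliptic curve with $(\pp^2,\Sigma^2)$ has index one, coregularity one, and $r=2$, but it is not rational. Here $\xi$ generates the translations of the elliptic curve.
\end{example}

For a single nonconstant unit $f$ on a $3$-fold, the volume form turns $d\log f$ into a logarithmic bivector field tangent to the fibers of $f$.

\begin{question}
Let $(X,B)$ be a log Calabi--Yau $3$-fold of index one and coregularity zero with $r(X,B)=1$. Can this bivector field be used to decide whether $c_{\rm bir}(X,B)$ is $0$ or $2$?
\end{question}

\end{document}
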